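\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\dn}{\partial_\nu}

\title{Dirichlet spectral problem in a planar domain\\ with gaps of almost maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_n$ be the Dirichlet eigenvalues of a bounded domain $\Omega\subset\R^2$. The distance $\lambda_{n+1}-\lambda_n$ is bounded on average, and it is always $O(\lambda_n^{1/2})$. In the classical example of the square, only gaps of logarithmic length are known. We construct one bounded planar domain in which, for every $\eps>0$, the inequality $\lambda_{n+1}-\lambda_n\ge\lambda_n^{1/2-\eps}$ holds for infinitely many $n$. Thus the exponent $1/2$ cannot be lowered even for a fixed domain. The main step is to open a gap of this length at any sufficiently high frequency in any polygon with sides parallel to the axes, by attaching a thin layer of narrow passages to its boundary.
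\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain and let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian in $\Omega$. By Weyl's law, the mean distance between neighbouring eigenvalues tends to $4\pi/|\Omega|$. Upper bounds for an individual distance go back to \textit{L.E.~Payne, G.~P\'olya and H.F.~Weinberger} \cite{PPW}. The best known order is
\begin{equation}\label{upper}
\lambda_{n+1}-\lambda_n\le C_\Omega\sqrt{\lambda_n},
\end{equation}
see \textit{D.~Chen, T.~Zheng and H.~Yang} \cite{CZY}. These authors were led to the exponent $1/2$ by the round sphere, on which it is attained.

The classical flat example behaves differently. The eigenvalues of the square $(0,\pi)^2$ are sums of two squares, and their gaps are $O(\lambda_n^{1/4})$. \textit{I.~Richards} \cite{Ri} proved that infinitely many gaps exceed $c\ln\lambda_n$, and since then only the constant $c$ has been improved \cite{DEKKM}. We do not know of an earlier example of a bounded planar domain whose Dirichlet gaps grow like a positive power of $\lambda_n$.

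\textit{Our aim} is to determine how fast the gaps of one fixed domain can grow. We show that there is a bounded planar domain with
\begin{equation}\label{main}
\limsup_{n\to\infty}\frac{\ln(\lambda_{n+1}-\lambda_n)}{\ln\lambda_n}=\frac12 .
\end{equation}

Let us describe the construction informally. We start from a polygon and a large frequency $k$, and we want to move about $k^{1-\eps}$ eigenvalues away from $k^2$. This is done in four steps.
\begin{itemize}
\item[1)] We select $o(k)$ boundary segments, each slightly longer than half a wavelength. They are chosen so that the normal derivative on them controls all eigenfunctions with eigenvalues near $k^2$, up to a subspace of bounded dimension.
\item[2)] To each segment we attach a passage carrying one propagating mode. The passages are gathered into a bounded number of bundles.
\item[3)] Each bundle ends in a ``mesh'', where neighbouring passages communicate through windows. A mesh can imitate any real self-adjoint boundary condition on the amplitudes in its bundle.
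\item[4)] We choose these conditions to be far from the Cauchy data of all solutions in the polygon. This opens the gap.
\end{itemize}
The attached layer is thin, so the low eigenvalues hardly move, and the procedure can be repeated at higher and higher frequencies.

In Section \ref{sec2} we state the result on opening one gap (Theorem \ref{th1}) and deduce \eqref{main} from it (Theorem \ref{th2}). Section \ref{sec3} contains the proof of Theorem \ref{th1}. Subsection \ref{ss1} carries out step 1, Subsections \ref{ss2} and \ref{ss3} step 2, Subsection \ref{ss4} step 3, and Subsection \ref{ss5} step 4.

We close the introduction with some comments on the literature.

\smallskip\noindent\textbf{1.} For rectangles and flat tori with Diophantine or generic parameters, even the existence of unbounded gaps is a difficult problem, see \cite{ABR,BBRR}. The question is of a different nature if the domain may depend on the index $n$; for that setting see \cite{CE}.

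\smallskip\noindent\textbf{2.} If the two-term Weyl law holds in $\Omega$ (cf.~\cite{Iv}), then the gaps are $o(\sqrt{\lambda_n})$. Large gaps are also the standard hypothesis in the theory of inertial manifolds \cite{FST}.

\smallskip\noindent\textbf{3.} Attaching small pieces is a familiar way to prescribe spectral properties \cite{HSS} and to open gaps \cite{SA}. For the design of waveguides with given scattering properties, see \cite{BN}. Our mesh is a waveguide version of the universal interferometers of linear optics \cite{Reck,Cl}.

\smallskip\noindent\textbf{4.} The use of the Rellich identity to bound normal derivatives on a spectral interval follows \cite{HT,BH}. The random selection of segments follows \cite{SS} and relies on the matrix Chernoff inequality \cite{Tr}. We first work with a Schr\"odinger operator and then replace its potential by small holes, using \cite{CM,DM}.

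\section{Setting of the problem and main results}\label{sec2}

A domain is a bounded connected open subset of $\R^2$. We write $A_\Omega$ for the operator in $L_2(\Omega)$ generated by the form $\int_\Omega|\nabla u|^2$ on $H^1_0(\Omega)$. Its eigenvalues, repeated according to multiplicity, are denoted by $\lambda_n(\Omega)$.

\begin{definition}
A \emph{rectilinear polygon} is a domain whose boundary consists of finitely many disjoint simple closed polygonal lines with sides parallel to the coordinate axes.
\end{definition}

\begin{theorem}\label{th1}
Let $\Omega$ be a rectilinear polygon and let $\eps\in(0,1)$. For every sufficiently large $k$ there is a rectilinear polygon $\Omega^k\supset\Omega$, lying in the $k^{-\eps/22}$-neighbourhood of $\Omega$, such that $[k^2,k^2+k]$ contains an interval of length $k^{1-\eps}$ free of the spectrum of $A_{\Omega^k}$.
\end{theorem}

We postpone the proof to Section \ref{sec3} and first derive the result announced in the introduction.

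\begin{theorem}\label{th2}
Let $\Omega_0$ be a rectilinear polygon and let $O_0$ be a bounded open neighbourhood of $\overline{\Omega_0}$. There is a domain $\Omega$ with $\Omega_0\subset\Omega\subset O_0$ whose eigenvalues satisfy \eqref{main}.
\end{theorem}

\begin{proof}
Let $\Omega$ be any domain and let $0\neq\chi\in C_0^\infty(\Omega)$. The function $\chi e^{i\sqrt\lambda x_1}$ shows that $\operatorname{dist}(\lambda,\sigma(A_\Omega))\le C\sqrt\lambda$ for $\lambda\ge1$. This gives \eqref{upper}, so the upper limit in \eqref{main} is at most $1/2$.

Suppose that a rectilinear polygon $\Omega_{j-1}$ and an open set $O_{j-1}\supset\overline{\Omega_{j-1}}$ have been constructed. Theorem \ref{th1} with $\eps=1/(j+2)$ and large $k$ gives a rectilinear polygon $\Omega_j\supset\Omega_{j-1}$ with $\overline{\Omega_j}\subset O_{j-1}$. It also gives an index $n_j>j$ such that the eigenvalues of $\Omega_j$ satisfy
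\begin{equation}\label{strict}
\lambda_{n_j+1}-\lambda_{n_j}>\lambda_{n_j}^{1/2-1/(j+2)}.
\end{equation}
Since $\Omega_j$ is a Lipschitz domain, each eigenvalue of its $\delta$-neighbourhood tends to the corresponding eigenvalue of $\Omega_j$ as $\delta\to0$ (cf.~\cite{RT}). By domain monotonicity, there is an open set $O_j$ with $\overline{\Omega_j}\subset O_j\subset O_{j-1}$ such that \eqref{strict} holds for every domain between $\Omega_j$ and $O_j$. The domain $\Omega=\bigcup_j\Omega_j$ lies between $\Omega_j$ and $O_j$ for all $j$.
\end{proof}

\begin{corollary}
For this domain and every $\eps>0$, one has $\lambda_{n+1}-\lambda_n\ge n^{1/2-\eps}$ for infinitely many $n$. In particular, the bound $\lambda_{n+1}-\lambda_n\le C_\Omega n^{1/2}$ of \cite{CZY} fails with any smaller exponent.
\end{corollary}

This follows from \eqref{main} and Weyl's law.

\begin{remark}
We determine the exponent, but not the exact order. We do not decide whether a fixed domain can have infinitely many gaps of length $c\sqrt{\lambda_n}$. Our construction produces infinitely many holes, and we make no claim about smooth or simply connected domains.
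\end{remark}

\section{Proof of the main results}\label{sec3}

\subsection{Preliminaries}\label{ss1}

We fix $\Omega$ and $\eps$, and assume that $0\in\Omega$ and that $k$ is large. The letters $C,c$ stand for positive constants depending only on $\Omega$ and $\eps$. Solutions and test functions are real. Unmarked norms and scalar products are those of $L_2$, and $\langle\cdot,\cdot\rangle$ is the $L_2$-product on the boundary.

A number $\eta\in(0,1/5]$ will be fixed in Lemma \ref{cells}. We set
\[
E=(1-\eta)^{-2}\in(1,2),\quad N=k/\sqrt E,\quad R=\lfloor k^{\eps/21}\rfloor,\quad L=\ln^2N,\quad G=N\Omega,\quad A=A_G .
\]
By scaling, it suffices to find a rectilinear polygon $G'\supset G$ in the $CN/R$-neighbourhood of $G$ which has a spectral gap of length $cN^{-1}R^{-20}$ inside $[E,E+1/N]$.

Divide $[E,E+1/N)$ into $R^4$ equal half-open intervals. If $I$ is one of them, we denote its midpoint by $\mu$ and put $P=1_I(A)$, $W=\operatorname{ran}P$.

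For $h\in H^{1/2}(\partial G)$, let $\EE h$ be the solution of $(-\Delta+1)\EE h=0$ in $G$ with trace $h$. It is the extension of $h$ with the least $H^1$-norm.

\begin{lemma}\label{rel}
For $v\in\operatorname{dom}A$ and $t\in[-1,4]$,
\begin{equation}\label{r1}
\|\dn v\|^2\le CN^{-1}\|v\|_{H^1}^2+C\|(A-t)v\|\,\|\nabla v\|.
\end{equation}
If $I'\subset[0,4]$ is an interval of length at most $1/N$, then
\begin{equation}\label{r2}
\|\dn 1_{I'}(A)v\|\le CN^{-1/2}\|v\|,\qquad
\|1_{I'}(A)\EE h\|\le CN^{-1/2}\|h\|,\qquad \|\EE h\|\le C\|h\|.
\end{equation}
The constants do not depend on $\eta$.
\end{lemma}

\begin{proof}
In a polygon, $\operatorname{dom}A\subset H^{\alpha}(G)$ for some $\alpha>3/2$, see \cite{Gr}. Hence, for a smooth vector field $X$, we have the Rellich identity
\begin{equation}\label{rellich}
\int_{\partial G}X\cdot\nu\,|\dn v|^2=\int_G\Big(2DX\,\nabla v\cdot\nabla v-\operatorname{div}X\,(|\nabla v|^2-tv^2)-2(X\cdot\nabla v)(A-t)v\Big).
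\end{equation}
Take $X(x)=X_0(x/N)$, where $X_0$ is a fixed field with $X_0\cdot\nu\ge1$ on $\partial\Omega$. This gives \eqref{r1}.

With $t\in I'$ we obtain the first inequality in \eqref{r2}. With $t=-1$ we obtain $\|\dn v\|\le C\|(A+1)v\|$. The other two inequalities follow by duality from $(\EE h,(A+1)v)=-\langle h,\dn v\rangle$.
\end{proof}

Let $s(\theta)=\gamma\sin\theta$ on $(0,\pi)$, where $\gamma=\sqrt{2/\pi}$. For each side of $G$ we divide the line containing it into segments of length $\pi$. The segments which meet the side are called \emph{cells}. Let $s_i$ be the copy of $s$ on the $i$-th cell, and put $\ell_i(v)=\langle\dn v,s_i\rangle$, the integral being taken over that side.

\begin{lemma}\label{cells}
There are $\eta\in(0,1/5]$ and $m_0\in\mathbb N$, depending only on $\Omega$, with the following property. For every $I$, the space $W$ has a subspace $W_0$ of codimension at most $m_0$ such that
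\begin{equation}\label{frame0}
\sum_i|\ell_i(v)|^2\ge cN^{-1}\|v\|^2,\qquad v\in W_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\ge1$ be an integer, to be chosen below. Near a corner of opening $\alpha$, every eigenfunction is a Fourier--Bessel series. Hence every $v\in W$ is a convergent series in the functions $r^{l\pi/\alpha+2p}\sin(l\pi\phi/\alpha)$, $l\ge1$, $p\ge0$.

Let $W_0$ consist of those $v$ which contain no term of degree at most $2j+3$ at any corner. Its codimension is bounded in terms of $j$ and $\Omega$. Each $v\in W_0$ belongs to $C^{2j+3}(\overline G)$, and its derivatives up to this order vanish at the corners.

Fix $v\in W_0$ with $\|v\|=1$. Put $f=(A-\mu)v$ and $w=N^{-1}R^{-4}$, so that $\|f\|\le w$. Let $g$ be the restriction of $\dn v$ to a side, extended by zero to the whole line. Below, norms and integrals involving $g$ are summed over the sides.

\textit{Upper bound.} Eigenfunctions extend oddly across the sides. Therefore $\partial_i^{2p}A^lv$ vanishes on $\partial G$ for $p+l\le j+1$ and $i=1,2$.

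If $y\in C^3(\overline G)$ vanishes on $\partial G$, two integrations by parts give $(\partial_1^2y,\partial_2^2y)=\|\partial_1\partial_2y\|^2$, whence $\|\partial_i^2y\|\le\|\Delta y\|$. Iterating, we get
\[
\|\partial_i^{2p}v\|\le(\mu+w)^p,\qquad\|\partial_i^{2p}f\|\le w(\mu+w)^p,\qquad p\le j.
\]
Now \eqref{r1}, applied to $\partial_i^{2p}v$ with $t=\mu$, yields
\begin{equation}\label{up}
N\|g^{(2p)}\|^2\le C_0\mu^{2p},\qquad 0\le p\le j,
\end{equation}
for large $k$, with $C_0$ independent of $j$ and $\eta$.

\textit{Lower bound.} Choose $i$ with $\|\partial_iv\|^2\ge1/2$. From $\|\partial_iv\|^2\le\|\partial_i^2v\|$ and $\|\partial_i^2v\|^2\le\|\partial_iv\|\|\partial_i^3v\|$ we get $\|\partial_i^3v\|^2\ge1/8$. For $y=\partial_i^2v$ and $X=x_ie_i$, identity \eqref{rellich} reads
\[
2\|\partial_iy\|^2=\int_{\partial G}x_i\nu_i|\dn y|^2+\big((A-\mu)y,\,2x_i\partial_iy+y\big).
\]
The last term is $O(Nw)=o(1)$. On the sides with $\nu_i\ne0$ we have $\dn y=-(g''+\mu g)-\dn f$, and $N\|\dn f\|^2\le Cw^2$ by \eqref{r2}. Consequently,
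\begin{equation}\label{low}
N\|g+\mu^{-1}g''\|^2\ge c_0,
\end{equation}
with $c_0>0$ independent of $j$ and $\eta$.

\textit{Sampling.} Split $g=g_1+g_2+g_3$ in Fourier space, according to whether $|\xi|/\sqrt\mu$ lies in $[0,1-4\eta]$, in $(1-4\eta,1+\eta)$ or in $[1+\eta,\infty)$. Fix $\eta$ with $64\eta^2C_0\le c_0/4$. Then fix $j$ with $C_0(1+\eta)^{4-4j}\le c_0/16$.

By \eqref{up}, the parts $g_2$ and $g_3$ contribute at most $c_0/4$ and $c_0/16$ to \eqref{low}. Hence $N\|g_1\|^2\ge c_0/2$. Also $N\|g_3\|^2\le c_0/16$ by \eqref{up}.

Since $\sqrt\mu=(1-\eta)^{-1}+O(1/N)$, we have $(2-3\eta)\sqrt\mu<2$. So the support of $\hat g_1$ lies in $[-1,1]$, and it does not meet any non-zero translate of the support of $\hat g_1+\hat g_2$ by an even integer. Moreover,
\[
|\hat s(\xi)|=\gamma\int_{-\pi/2}^{\pi/2}\cos x\cos\xi x\,dx\ge\sqrt{\pi/2}\qquad\text{for }|\xi|\le1 .
\]
Parseval's identity for the $2$-periodization of $(\hat g_1+\hat g_2)\overline{\hat s}$ now gives $\sum|\langle g_1+g_2,s_i\rangle|^2\ge\frac12\|g_1\|^2$, where the sum runs over all segments of the line. Bessel's inequality gives $\sum|\langle g_3,s_i\rangle|^2\le\|g_3\|^2$. Thus \eqref{frame0} holds with $c=c_0/16$.
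\end{proof}

Assign each cell to the nearer endpoint of its side, and let $\varrho_i$ be the distance from the midpoint of the cell to this endpoint. A \emph{block of order} $p\ge1$ consists of the cells of one side which are assigned to the same endpoint and satisfy $R^p\le\varrho_i<R^{p+1}$. For $p=0$ we require $\varrho_i<R$ instead. The number of non-empty blocks is bounded by a constant $m=m(\Omega,\eps)$.

\begin{lemma}\label{select}
One can choose the interval $I$ and a set $J$ of cells so that $J$ has fewer than $R^{p-1}$ cells in each block of order $p$, and
\begin{equation}\label{frame}
\sum_{i\in J}|\ell_i(v)|^2\ge cN^{-1}R^{-3}\|v\|^2,\qquad v\in W_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_i(I)$ be $N$ times the squared norm of the functional $\ell_i$ on $W$. By \eqref{r2}, $\sum_I\tau_i(I)\le C$. A block $b$ of order $p$ has at most $CR^{p+1}$ cells. Averaging over the $R^4$ intervals, we find $I$ such that $\sum_{i\in b}\tau_i(I)\le CR^{p-3}$ for all blocks at once.

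Include the cells in $J$ independently, with probabilities $\pi_i=\min\{1,R^{-3}+L\tau_i(I)\}$. The expected number of cells chosen in $b$ is at most $CR^{p-2}$. By Markov's inequality, the first assertion holds with probability $1-O(1/R)$.

We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}: if $X_i$ are independent positive semidefinite $n\times n$ matrices with $\|X_i\|\le\rho$ and $\sum\mathbb EX_i\ge c$, then $\sum X_i\ge c/2$ with probability at least $1-ne^{-c/(8\rho)}$.

Apply it to the forms $1_{\{i\in J\}}\pi_i^{-1}N\ell_i^2$ on $W_0$. Those with $\pi_i<1$ have norm at most $1/L$. Those with $\pi_i=1$ are not random and can be split into terms of norm at most $1/L$. By \eqref{frame0} and $\dim W\le CN^2$, the sum is at least $c/2$ with probability $1-o(1)$. Since $\pi_i\ge R^{-3}$, this gives \eqref{frame}.
\end{proof}

From now on $I$ and $J$ are fixed. We put $Z=W\ominus W_0$, so that $\dim Z\le m_0$. The last lemma of this subsection is purely algebraic.

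\begin{lemma}\label{alg}
Let $\mathsf S=\mathsf S^T$ be a complex matrix whose indices are divided into at most $m$ groups. There is a unitary matrix $Q$, block diagonal with respect to these groups, such that $\|(\mathsf S-QQ^T)^{-1}\|$ is bounded in terms of $m$ and $\|\mathsf S\|$ only.
\end{lemma}

\begin{proof}
By Takagi's factorization, the first diagonal block has the form $\mathsf S_{11}=U\Sigma U^T$, with $U$ unitary and $\Sigma\ge0$ diagonal. Put $Q_1=iU$. Then $K=\mathsf S_{11}-Q_1Q_1^T=U(\Sigma+1)U^T$ satisfies $\|K^{-1}\|\le1$.

The Schur complement $\mathsf S_{22}-\mathsf S_{21}K^{-1}\mathsf S_{12}$ is symmetric, and its norm is at most $\|\mathsf S\|+\|\mathsf S\|^2$. We conclude by induction on $m$ and the block inversion formula.
\end{proof}

\subsection{The auxiliary operator}\label{ss2}

Consider a block of order $p$ containing $d\ge1$ cells of $J$. Then $p\ge2$ and $d<R^{p-1}$. Choose Cartesian coordinates $(x,y)$ in which the endpoint of the block is the origin, the side lies on the positive $x$-axis, and $G$ lies locally below it. Let the selected cells be $(x_i,x_i+\pi)$, with $x_1<\dots<x_d$. Put
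\[
H_i=R^{p-1}+(i-1)\pi,\qquad x_*=x_1-2L.
\]
We attach to $G$ the open rectangles
\begin{itemize}
\item[] $T_i=(x_i,x_i+\pi)\times(0,H_i)$ \quad(the $i$-th \emph{passage}),
\item[] $S_i=(x_*-\Lambda,\,x_i+\pi)\times(H_i,H_i+\pi)$ \quad(the $i$-th \emph{corridor}).
\end{itemize}
The length $\Lambda\le CdL$ will be fixed in Subsection \ref{ss4}. The parts of the corridors with $x<x_*$ form the \emph{mesh} of the block. The cross-sections $x=x_*$ are called \emph{terminal}.

These rectangles are disjoint and lie in $\{x>R^p/2,\ 0<y<5R^{p-1}\}$. In particular, the corridors of order $p$ pass above all rectangles of lower order. All rectangles of one side lie in a triangle over this side whose base angles are $O(1/R)$. Hence the rectangles of all blocks are disjoint from each other and from $G$, and they lie in the $CN/R$-neighbourhood of $G$.

Let $D$ be the union of $G$, of all the rectangles, and of the following open segments:
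\begin{itemize}
\item the \emph{mouths} $(x_i,x_i+\pi)\times\{0\}$, with weight $R^8$;
\item the \emph{joints} $(x_i,x_i+\pi)\times\{H_i\}$, with weight $\beta$;
\item some \emph{windows} of length $\pi$ between neighbouring corridors of a mesh, with weight $2\beta$.
\end{itemize}
Here $\beta$ is a large constant independent of $k$. All other common sides of the rectangles belong to $\partial D$. Some cross-sections of the corridors in a mesh also carry non-negative weights; we call them \emph{barriers}. The windows and barriers will be placed in Subsection \ref{ss4}.

Let $\mathfrak m$ be the sum of the weighted length measures on all these segments and of $(\mu-E)$ times the area measure on $D\setminus G$. It is a non-negative measure. On $H^1_0(D)$ we define
\[
\mathfrak a[u]=\int_D|\nabla u|^2+\int u^2\,d\mathfrak m,\qquad \q[u]=\mathfrak a[u]-\mu\|u\|^2 .
\]
Each rectangle contributes $\q_0[u]=\int(|\nabla u|^2-Eu^2)$ to $\q$. The contribution of $G$ is denoted by $\q_G$.

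In a rectangle we use a transverse coordinate $\theta\in(0,\pi)$ and a longitudinal coordinate $t$, which increases in the direction leading away from $G$. We write
\[
u=a(t)s(\theta)+z,\qquad z(t,\cdot)\perp s .
\]

If $z$ vanishes on both long sides, then $\|\partial_\theta z\|^2\ge4\|z\|^2$, and so $\q_0[z]\ge c\|z\|_{H^1}^2$. Suppose instead that $z$ vanishes on the long sides except on a segment $\Sigma\subset\{\theta=0\}$. Fix a smooth function $\psi_0\perp s$ with $\psi_0(0)=1$ and $\psi_0(\pi)=0$. Applying the previous transverse inequality to $z(t,\cdot)-z(t,0)\psi_0$, we find that for large $\beta$
\begin{equation}\label{coer}
\q_0[z]+\beta\|z\|_\Sigma^2\ge c\|z\|^2_{H^1}+\tfrac\beta2\|z\|_\Sigma^2,
\end{equation}
with $c$ independent of $\beta$. Integration by parts in $\theta$ gives
\begin{equation}\label{cross}
\q_0[as,z]=-\gamma\int_\Sigma az\,dt .
\end{equation}

Put $\kappa=\sqrt{E-1}\in(0,1)$. Suppose that $\q[u,\varphi]=(f,\varphi)$ for all $\varphi$ supported in the rectangle, and let $f^1(t)=\int fs\,d\theta$. Away from barriers we then have
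\begin{equation}\label{ode}
-a''-\kappa^2a=\gamma\,u|_{\theta=0}+f^1 .
\end{equation}
We encode the Cauchy data by the complex number $\zeta=\kappa^{1/2}a+i\kappa^{-1/2}a'$. Where there is no opening in the long sides and no barrier, $\zeta'=-i\kappa\zeta-i\kappa^{-1/2}f^1$. Along such a stretch,
\begin{equation}\label{free}
|\zeta|\text{ varies by at most }C\sqrt N\,\|f\|,
\end{equation}
where the norm is taken over the rectangle.

A \emph{buffer} is a piece of a rectangle, of length $2L$, which contains no barrier and has no opening in its long sides.

\begin{lemma}\label{cut}
Suppose that $\q[u,\varphi]=(f,\varphi)$ for all $\varphi$ supported in a family of disjoint buffers. One can change $u$ and $f$ inside the buffers to $\tilde u$ and $\tilde f$ so that
\begin{itemize}
\item the components $a$ and the functional $\q[u,\cdot]-(f,\cdot)$ do not change;
\item the components $z$ of $\tilde u$ vanish near the middle cross-sections of the buffers;
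\item $\|\tilde u-u\|+\|\tilde f\|\le C\|f\|+Ce^{-L}\|u\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the buffer be $|t|<L$, and put $\omega=e^{L-|t|}-1$. Testing with $\omega^2z$ gives $\q_0[\omega z]=(f,\omega^2z)+\|\omega'z\|^2$. We have $\q_0[\omega z]\ge2\|\omega z\|^2$ and $\|\omega'z\|^2\le\frac32\|\omega z\|^2+3\|z\|^2$. Hence $\|\omega z\|_{H^1}\le C\|\omega f\|+C\|z\|$.

It follows that the $H^1$-norm of $z$ on $|t|<2$ is at most $C\|f\|+Ce^{-L}\|z\|$, with norms taken over the buffer. Take $\chi\in C_0^\infty(-2,2)$ equal to $1$ near $0$, and put
\[
\tilde u=u-\chi z,\qquad\tilde f=f-\chi(f-f^1s)+2\chi'\partial_tz+\chi''z .
\]
Summation over the buffers completes the proof.
\end{proof}

\subsection{The inner part}\label{ss3}

Let $D^\inn$ be $D$ with the meshes removed. Let $\VV$ be the space of those $u\in H^1(D^\inn)$ which are orthogonal to $Z$, vanish on $\partial D$, and are multiples of $s$ on each terminal section. Let $\VV_0$ be the subspace of functions vanishing on the terminal sections. It has codimension $|J|$ in $\VV$.

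We call $u\in\VV$ an \emph{inner solution} with right-hand side $f\in L_2(D^\inn)$ if $\q[u,\varphi]=(f,\varphi)$ for all $\varphi\in\VV_0$. By $\zeta^*\in\mathbb C^J$ we denote the vector of its Cauchy data at the terminal sections. None of these objects depends on the design of the meshes.

\begin{lemma}\label{inner}
If $\beta$ is a sufficiently large constant, then every inner solution satisfies
\begin{equation}\label{inest}
\|u\|\le CR^{10}\sqrt N\,\big(|\zeta^*|+\sqrt N\|f\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cut} with one buffer in each passage. Since $e^{-L}$ decays faster than any power of $N$, the resulting error can be absorbed in the left-hand side of \eqref{inest}. So we may assume that the component $z$ in $T_i$ is a sum $z_i^-+z_i^+$ with disjoint supports, where $z_i^-$ vanishes near the joint and $z_i^+$ vanishes near the mouth. Put
\[
Y_i=|\zeta_i^*|+\sqrt N\|f\|_{L_2(T_i\cup S_i)},\qquad Y=|\zeta^*|+\sqrt N\|f\| .
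\]
Then $\sum_iY_i^2\le2Y^2$.

\textit{Step 1: the joints.} Fix $i$. In the corridor let $t=0$ be the closed end $x=x_i+\pi$, so that the joint is $\{0<t<\pi,\ \theta=0\}$. Write $u=b(t)s(\theta)+z^S$ there; note that $b(0)=0$. Write the trace of $u$ on the joint as $\alpha s(t)+e$ with $e\perp s$. Then $\alpha$ is the value of $a$ at the top of $T_i$, and $e$ is the trace of $z_i^+$.

By \eqref{free}, $|b|+|b'|\le CY_i$ for $t\ge\pi$. Multiply equation \eqref{ode} for $b$ by $\sin\kappa t$ and integrate over $(0,\pi)$. This gives $|\int_0^\pi(\alpha s+e)\sin\kappa t\,dt|\le CY_i$. Since $\int_0^\pi s(t)\sin\kappa t\,dt>0$, we can estimate $\alpha$. Solving \eqref{ode} backwards from $t=\pi$, we then estimate $b$:
\begin{equation}\label{j1}
|\alpha|+\|b\|_{H^1(0,\pi)}\le C(Y_i+\|e\|).
\end{equation}

Let $\psi=s(t)\psi_0(\theta)$ for $t<\pi$, let $\psi=0$ for $t\ge\pi$, and put $\hat z=z^S-\alpha\psi$. The function equal to $z_i^+$ in $T_i$, to $\hat z$ in the corridor, and to zero elsewhere belongs to $\VV_0$. Testing with it and using \eqref{coer} and \eqref{cross}, we obtain
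\[
c\|z_i^+\|_{H^1}^2+c\|\hat z\|_{H^1}^2+\tfrac\beta2\|e\|^2\le C|\alpha|\,\|\hat z\|_{H^1}+C\|b\|_{L_2(0,\pi)}\|e\|+Y_i(\|z_i^+\|+\|\hat z\|).
\]
The constants here and in \eqref{j1} do not depend on $\beta$. Hence, for large $\beta$,
\[
\|z_i^+\|_{H^1}+\|z^S\|_{H^1}+\|e\|+|\alpha|+\|b\|_{H^1(0,\pi)}\le CY_i .
\]

Next test with the function equal to $\psi$ in the corridor and to $(t-H_i+1)_+s(\theta)$ in $T_i$. By \eqref{ode}, the passage contributes $a'(H_i)+O(Y_i)$. All other terms are $O(Y_i)$. Together with \eqref{free}, this shows that
\begin{equation}\label{j2}
|a|+|a'|\le CY_i\ \text{ throughout }T_i,\qquad \|u-z_i^-\|_{L_2(T_i\cup S_i)}\le C\sqrt N\,Y_i .
\end{equation}

\textit{Step 2: the polygon.} Let $h$ be the trace of $u$ on $\partial G$; it is supported on the mouths. Put
\[
\FF=(1-P)\EE,\qquad \RR=(A-\mu)^{-1}(1-P).
\]
In $G$ we write $u=Pu+\FF h+v$. Here $Pu\in W_0$, because $u\perp Z$, and $v$ belongs to $H_0^1(G)$ and is orthogonal to $W$.

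For $\varphi\in H^1_0(G)$ orthogonal to $W$ we have $\q_G[Pu,\varphi]=0$ and $\q_G[\FF h,\varphi]=-(1+\mu)(\EE h,\varphi)$. Therefore
\[
v=\RR\big(f+(1+\mu)\EE h\big).
\]
Divide $[0,4]$ into intervals of length at most $1/N$ and comparable to it, and use \eqref{r2} on each of them. The intervals next to $\mu$ are handled by $\|\RR\|\le2NR^4$, and the spectrum above $4$ by the last inequality in \eqref{r2}. For $\sigma\in H^{1/2}(\partial G)$ we get
\[
\|\RR\EE\sigma\|\le CR^4\sqrt N\|\sigma\|,\qquad |(\RR\EE h,\EE\sigma)|\le C(R^4+\ln N)\|h\|\|\sigma\| .
\]
Consequently,
\begin{equation}\label{v}
\|v\|\le CR^4\sqrt N(\|h\|+Y),\qquad |(v,\EE\sigma)|\le CR^4(\|h\|+Y)\|\sigma\| .
\end{equation}

Now we test the three parts of $u$ with $\FF\sigma$. Green's formula and $\FF\sigma\perp W$ give $\q_G[Pu,\FF\sigma]=\langle\dn Pu,\sigma\rangle$. Further, $\q_G[v,\FF\sigma]=-(1+\mu)(v,\EE\sigma)$. Finally, $\q_G[\FF h,\FF\sigma]=(\EE h,\EE\sigma)_{H^1}+O(\|h\|\|\sigma\|)$ by \eqref{r2}. Hence
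\begin{equation}\label{flux}
\q_G[u,\FF\sigma]-(f,\FF\sigma)=\langle\dn Pu,\sigma\rangle+(\EE h,\EE\sigma)_{H^1}+O\big(R^4(\|h\|+Y)\|\sigma\|\big).
\end{equation}

\textit{Step 3: the mouths.} Write $h=h^1+h^\perp$, where $h^1=\sum_{i\in J}a_i(0)s_i$ and $h^\perp$ is the trace of $z^-=\sum_iz_i^-$. Extend each $s_i$ into $G$ by a linear cut-off of unit depth. By the minimality of $\EE$,
\[
\Big\|\EE\sum_{i\in J}c_is_i\Big\|_{H^1}\le C|c| .
\]
In particular, $\|h^1\|+\|\EE h^1\|_{H^1}\le CY$ by \eqref{j2}. Put $X=N^{-1/2}\|Pu\|$. Then $\|\dn Pu\|\le CX$ by \eqref{r2}.

Test with the function equal to $\FF h^\perp$ in $G$ and to $z^-$ in the passages. It belongs to $\VV_0$. By \eqref{flux},
\[
\|\EE h^\perp\|_{H^1}^2+c\|z^-\|^2+R^8\|h^\perp\|^2\le C\|h^\perp\|\big(X+R^4Y+R^4\|h^\perp\|\big)+CY\big(\|\EE h^\perp\|_{H^1}+\|z^-\|\big).
\]
It follows that
\begin{equation}\label{m1}
\|\EE h^\perp\|_{H^1}+\|z^-\|+R^4\|h^\perp\|\le C(R^{-4}X+Y).
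\end{equation}

Now let $\sigma=\sum_{i\in J}c_is_i$ with $|c|=1$. Test with the function equal to $\FF\sigma$ in $G$ and to $c_i(1-t)_+s(\theta)$ in $T_i$. By \eqref{j2}, the passages contribute $O(Y)$ and the mouths contribute $O(R^8Y)$. So \eqref{flux} and \eqref{m1} give
\[
\Big|\sum_{i\in J}c_i\ell_i(Pu)\Big|\le C(R^8Y+R^{-4}X).
\]
By \eqref{frame}, the left-hand side is at least $cR^{-3/2}X$ for a suitable choice of the $c_i$. Hence $X\le CR^{10}Y$.

Then \eqref{m1} gives $\|h\|\le CR^2Y$ and $\|z^-\|\le CR^6Y$. Combining these bounds with \eqref{r2}, \eqref{j2} and \eqref{v}, we arrive at \eqref{inest}.
\end{proof}

\begin{lemma}\label{lagr}
There is a symmetric unitary matrix $\mathsf S$ such that every inner solution satisfies
\begin{equation}\label{S}
|\zeta^*-\mathsf S\overline{\zeta^*}|\le CR^{10}\sqrt N\,\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
By G\r{a}rding's inequality, $u\mapsto\q[u,\cdot]$ is a Fredholm map of index $|J|$ from $\VV$ to the dual of $\VV_0$. So the inner solutions with $f=0$ form a space of dimension at least $|J|$. By \eqref{inest}, they are determined by their Cauchy data. Let $\mathcal L\subset\mathbb C^J$ be the real subspace formed by these data.

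Let $u$ and $u_0$ be inner solutions with right-hand sides $f$ and $0$. Green's formula gives
\[
\operatorname{Im}\big(\zeta^*\cdot\overline{\zeta_0^*}\big)=-(f,u_0).
\]
In particular, the Hermitian product is real on $\mathcal L$. Hence $\dim\mathcal L=|J|$ and $\mathcal L=U\R^J$ with $U$ unitary. Put $\mathsf S=UU^T$. Then
\[
|\zeta^*-\mathsf S\overline{\zeta^*}|=2|\operatorname{Im}U^{-1}\zeta^*|=2\max\big\{|(f,u_0)|:\ |\zeta_0^*|=1\big\}.
\]
It remains to apply \eqref{inest} to $u_0$.
\end{proof}

\subsection{The meshes}\label{ss4}

In this subsection we consider one block with $d$ corridors, and $\zeta^*\in\mathbb C^d$. Norms are taken over its mesh.

\begin{lemma}\label{mesh}
Let $\beta$ be a sufficiently large constant, and let $Q$ be a unitary $d\times d$ matrix. One can choose $\Lambda\le CdL$, the windows, the barriers and a family of disjoint buffers with the following property. Suppose that $u\in H_0^1(D)$ satisfies $\q[u,\varphi]=(f,\varphi)$ for all $\varphi$ supported in the mesh. Suppose also that its components $z$ vanish near the terminal sections and near the middle sections of the buffers. Then
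\begin{equation}\label{meshest}
|\zeta^*-QQ^T\overline{\zeta^*}|\le C\sqrt N\|f\|,\qquad \|u\|\le C\sqrt N\big(|\zeta^*|+\sqrt N\|f\|\big).
\end{equation}
\end{lemma}

\begin{proof}
We measure $t$ from the terminal section and follow the vector $e^{i\kappa t}\zeta(t)$. When $f=0$, it changes only at barriers and windows. We identify each of its coordinates with a point of $\R^2$. Every element described below starts at a multiple of $2\pi/\kappa$, and $\Lambda$ is also such a multiple. The interval $0<t<L$ is left empty.

\textit{Barriers.} A barrier of weight $\kappa v$ increases $a'$ by $\kappa va$. At $\kappa t\equiv0$ and at $\kappa t\equiv\pi/2\pmod{2\pi}$ it therefore acts by
\[
B_v=\begin{pmatrix}1&0\\v&1\end{pmatrix}\qquad\text{and}\qquad B_v'=\begin{pmatrix}1&-v\\0&1\end{pmatrix},
\]
respectively. For $\phi\in[0,\pi/2]$, the product $B'_{\tan(\phi/2)}B_{\sin\phi}B'_{\tan(\phi/2)}$ is the rotation by $\phi$. So twelve barriers with bounded weights multiply $\zeta$ by any prescribed number of modulus one.

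The norm of $B_v$ takes all values in $[1,\infty)$. By the singular value decomposition, every matrix in $SL_2(\R)$ is thus produced by finitely many barriers.

\textit{Windows.} Consider a window between two neighbouring corridors, and shift $t$ so that it occupies $0<t<\pi$. We place a buffer immediately before it and another immediately after it, in both corridors. Measure $\theta$ from the common wall and pass to the combinations $(u_1\pm u_2)/\sqrt2$.

The odd combination vanishes on the wall and does not feel the window. The even combination has an opening $\Sigma$ of weight $\beta$. The part of its component $z$ between the middles of the two buffers extends by zero to the infinite strip. By \eqref{cross}, this part satisfies
\begin{equation}\label{zeq}
\q_0[z,\varphi]+\beta\int_\Sigma z\varphi=\gamma\int_\Sigma a\varphi+(f_0,\varphi),
\end{equation}
for all $\varphi\in H^1$ with $\varphi(t,\cdot)\perp s$ which vanish on the boundary of the strip outside $\Sigma$. Here $f_0$ is the restriction of the even part of $f$ to that piece.

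By \eqref{coer}, problem \eqref{zeq} is uniquely solvable for any $a\in L_2(\Sigma)$, and $\|z\|_{H^1}\le C(\|a\|_\Sigma+\|f_0\|)$. For $f_0=0$ put $\mathsf Ma=\gamma z|_\Sigma$. The operator $\mathsf M$ in $L_2(\Sigma)$ does not depend on $k$. It is symmetric and non-negative, and $\|\mathsf M\|\le C/\beta$. It is injective, because the traces of the admissible $\varphi$ are dense in $L_2(\Sigma)$.

Equation \eqref{ode} becomes
\[
-a''-\kappa^2a=\mathsf Ma+F\quad\text{on }(0,\pi),\qquad\|F\|\le C\|f_0\| .
\]
Equivalently, $a=a_0+\mathsf V(\mathsf Ma+F)$. Here $a_0$ is the solution of $a_0''+\kappa^2a_0=0$ with the same Cauchy data at $t=0$, and $\mathsf V$ is a fixed Volterra operator. For large $\beta$ this equation is uniquely solvable. So the window acts on the even combination by a fixed real matrix $\mathsf T=1+O(1/\beta)$, up to an error $O(\|f_0\|)$. The symmetry of $\mathsf M$ preserves Wronskians, so $\det\mathsf T=1$.

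We claim that $\mathsf T\ne1$. Otherwise, for $F=0$ and any $a_0$, the function $\mathsf Ma$ would be orthogonal to $\sin\kappa t$ and $\cos\kappa t$. Then
\[
(\mathsf Ma,a)=(\mathsf Ma,\mathsf V\mathsf Ma)\le\|\mathsf V\|\|\mathsf M\|(\mathsf Ma,a).
\]
For large $\beta$ this forces $a=0$, and hence $a_0=0$, a contradiction.

\textit{A splitter.} Put identical barriers in both corridors, producing a matrix $M$ before the window and $M^{-1}$ after it. The result acts by $M^{-1}\mathsf TM$ on the even combination and by the identity on the odd one.

Since $\mathsf T$ is not scalar, its conjugates in $SL_2(\R)$ have unbounded upper left entry. So one of them, $(t_{ij})$, satisfies $t_{12}t_{21}=t_{11}t_{22}-1<0$. The product of this matrix with its conjugate by $\operatorname{diag}(r,1/r)$ has trace
\[
t_{11}^2+t_{22}^2+t_{12}t_{21}(r^2+r^{-2}).
\]
For $r=1$ this equals $\operatorname{tr}\mathsf T^2>0$, and it tends to $-\infty$ as $r\to\infty$. Hence it vanishes for some $r$.

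A matrix in $SL_2(\R)$ with zero trace is conjugate to a rotation by $\pm\pi/2$. Thus two windows and finitely many fixed barriers multiply the even combination by $\pm i$ and preserve the odd one. On the two corridors they act by a unitary matrix $\mathsf B$ all of whose entries have modulus $1/\sqrt2$.

\textit{An arbitrary unitary matrix.} As $\mathsf D$ runs through the diagonal unitary matrices, the modulus of the upper left entry of $\mathsf B\mathsf D\mathsf B$ takes every value in $[0,1]$. This modulus determines a unitary $2\times2$ matrix up to diagonal unitary factors on both sides. So every such matrix has the form $\mathsf D_1\mathsf B\mathsf D_2\mathsf B\mathsf D_3$, and it can be produced on a length $O(L)$.

Every unitary $d\times d$ matrix is a product of at most $2d$ \emph{layers}, that is, of block diagonal unitary matrices with blocks of size one or two (cf.~\cite{Reck,Cl}). Indeed, it suffices to eliminate the entry $(i,j)$, $i>j$, by a unitary transformation of the rows $i-1$ and $i$ at step $d-i+2j-1$; the matrix that remains is diagonal. We produce in this way the matrix $iQ^{-1}$, which takes a length $\Lambda\le CdL\le CN$.

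\textit{Estimates.} In the pieces without windows, coercivity bounds $z$ by $C\|f\|$. In the pieces with windows we use the bound following \eqref{zeq}.

In each corridor, a layer consists of a bounded number of elements with bounded transfer matrices. Hence the layer acts on $\zeta$ by its unitary matrix, up to an error $C\sqrt L\|f\|_{\rm layer}$. The subsequent layers do not amplify these errors. By the Cauchy--Schwarz inequality,
\[
|\zeta(\Lambda)-iQ^{-1}\zeta^*|\le C\sqrt N\|f\|,\qquad \sup_t|\zeta(t)|\le C\big(|\zeta^*|+\sqrt N\|f\|\big).
\]
The second inequality and the bounds on $z$ give the second estimate in \eqref{meshest}. The Dirichlet condition at the end of the mesh means $\operatorname{Re}\zeta(\Lambda)=0$. So $|\operatorname{Im}Q^{-1}\zeta^*|\le C\sqrt N\|f\|$, which is the first estimate.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}\label{ss5}

\subsubsection{A gap for the auxiliary operator}

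Fix $\beta$ so that Lemmas \ref{inner} and \ref{mesh} hold. Apply Lemma \ref{alg} to the matrix $\mathsf S$ of Lemma \ref{lagr}, the groups being the blocks. We obtain a block diagonal unitary matrix $Q$ with $\|(\mathsf S-QQ^T)^{-1}\|\le C$. Build the mesh of each block from the corresponding diagonal block of $Q$. Now $D$ and $\mathfrak m$ are completely defined.

Let $u$ be an eigenfunction, with eigenvalue $\lambda$, of the form $\mathfrak a$ restricted to $\{u\in H^1_0(D):u\perp Z\}$. Then $\q[u,\varphi]=(f,\varphi)$ for all $\varphi$ in this space, with $f=(\lambda-\mu)u$.

Apply Lemma \ref{cut} to the buffers of the meshes and to the buffers centred at the terminal sections. The resulting function $\tilde u$ is an inner solution, and it satisfies the hypotheses of Lemma \ref{mesh} in every mesh. Comparing \eqref{S} with \eqref{meshest}, we get
\[
|\zeta^*|\le C\big|(\mathsf S-QQ^T)\overline{\zeta^*}\big|\le CR^{10}\sqrt N\|\tilde f\| .
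\]
By \eqref{inest} and \eqref{meshest}, $\|\tilde u\|\le CR^{20}N\|\tilde f\|$. Hence
\[
\|u\|\le CR^{20}N\big(|\lambda-\mu|+e^{-L}\big)\|u\|,
\]
and therefore $|\lambda-\mu|\ge cN^{-1}R^{-20}$.

By the min-max principle, removing the constraint $u\perp Z$ increases the eigenvalue counting function by a number between $0$ and $m_0$. So the form $\mathfrak a$ on $H^1_0(D)$ has at most $m_0$ eigenvalues within distance $cN^{-1}R^{-20}$ of $\mu$. Consequently, $[E,E+1/N]$ contains a closed interval $\Delta$ of length $c'N^{-1}R^{-20}$ which is free of its spectrum.

\subsubsection{Passage to a polygon}

From now on $k$ is fixed. We make three successive approximations. In each of them every eigenvalue converges, so $\Delta$ stays free of the spectrum when the approximation is close enough.

First, replace each weighted segment by a thin rectangle of constant density, slightly shortened and shifted so that its closure lies in $D\setminus\overline G$. Restrict the area part of $\mathfrak m$ to a large finite union of closed rectangles in $D\setminus\overline G$. By the trace and Sobolev inequalities, the forms converge uniformly on the unit ball of $H_0^1(D)$. We may therefore replace $\mathfrak m$ by a bounded potential $V\ge0$ with compact support in $D\setminus\overline G$.

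Second, we use the following theorem on perforated domains, see \cite{DM} and, for constant $V$, \cite{CM}. Take a square grid of step $\delta$. From each square $\square$ contained in $D$ remove the concentric closed disc whose capacity relative to the inscribed disc equals $\int_\square V$; remove nothing if this integral is zero. As $\delta\to0$, the solutions of the Dirichlet problems for $-\Delta$ in the perforated sets converge to those for $-\Delta+V$ in $D$, weakly in $H^1_0(D)$, for every right-hand side.

By the compactness of the embedding $H_0^1(D)\subset L_2(D)$, the resolvents converge in norm. So $\Delta$ is free of the spectrum of $A_O$, where $O$ is obtained from $D$ by removing finitely many disjoint closed discs contained in $D\setminus\overline G$. The set $O$ is connected and contains $G$.

Third, take a fine rectangular grid containing the lines of all sides of $G$. Add to $\overline G$ all closed grid rectangles contained in $O$. If two rectangles of this union touch only at a vertex and the other two rectangles at that vertex are absent, then the vertex lies in $O$, and we add a small closed square centred there. Let $G'$ be the component of the interior of the resulting set which contains $G$.

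Then $G'$ is a rectilinear polygon with $G\subset G'\subset O$. It contains any given compact subset of $O$ once the grid is fine enough. By the min-max principle and the density of $C_0^\infty(O)$ in $H_0^1(O)$, its eigenvalues converge to those of $O$. So $\Delta$ is free of the spectrum of $A_{G'}$ for a fine grid.

Finally, put $\Omega^k=N^{-1}G'$. This polygon contains $\Omega$ and lies in its $C/R$-neighbourhood. The interval $N^2\Delta\subset[k^2,k^2+k]$ is free of the spectrum of $A_{\Omega^k}$, and its length is $c'NR^{-20}$. For large $k$ we have $C/R\le k^{-\eps/22}$ and $c'NR^{-20}\ge k^{1-\eps}$. This completes the proof of Theorem \ref{th1}.\qed

\end{document}
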